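\documentclass[prd,aps,12pt,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Ne}{\mathcal{N}_e}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\SdS}{S_{\rm dS}}

\begin{document}

\title{Page curves and a sharp de Sitter entropy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An island calculation for free fermions in 2D gravity has suggested that the fine-grained entropy seen after inflation follows a Page-like curve, which would remove the de Sitter (dS) entropy bound, possibly also in 4D. We settle this question without assuming the island formula. For any 2D CFT, every state that reproduces the semiclassical predictions with trace-distance error $\delta$, a bounded number of $e$-folds at a time, has entropy at least $(1-2\delta)\frac c3\Ne$ at leading order. A curve that stays below $\SdS$ is therefore compatible with accurate predictions for at most $3\SdS/c$ $e$-folds, and an explicit state attains this value. For free fermions the two-point function suffices, and even the energy density alone gives a sharp bound. In $D\geq3$, for any CFT and for the 4D inflaton fluctuations, the entropy grows at least as $e^{(D-2)\Ne}$. We also show that the proposed island violates strong subadditivity by an amount of order $c$.
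\end{abstract}

\maketitle

\section{Introduction}

De Sitter (dS) space has a finite entropy $\SdS$, and it is not known which states this entropy counts. The authors of~\cite{ADNTV} made the question operational by letting inflation end. An observer in the ensuing flat region collects inflationary modes, and after enough $e$-folds $\Ne$ the entropy assigned to them exceeds $\SdS$. If $\SdS$ counts the available states, the semiclassical description must fail by then. This is the \textit{entropy bound}.

The situation resembles the Black-Hole (BH) information paradox, where islands restore the Page curve while simple observables remain semiclassical~\cite{islands}. Teresi~\cite{Teresi} proposed that the same happens after inflation. For free fermions in dS Jackiw-Teitelboim gravity, he found an island that makes the entropy turn over below $\SdS$. He concluded that the bound may be absent, and conjectured that in 4D the entropy saturates at $\SdS$. The calculation assumes that the island formula admits an island which is time-like separated from the observed region and is a local maximum of the generalized entropy.

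In this work we bound the same entropy directly, for any 2D CFT and in higher dimensions, with no assumption on which gravitational saddles contribute. The outcome corrects the conclusion of~\cite{Teresi}. We find
\beq
S\;\geq\;\big(1-2\delta-o(1)\big)\,\frac c3\,\Ne\quad(D=2)\,,\qquad\quad
S\;\geq\;\kappa\,e^{(D-2)\Ne}\quad(D\geq3)\,. \label{eq:main}
\eeq
Here $\delta$ is the error of the semiclassical predictions for small groups of modes, and $\kappa>0$ as long as this error is below a fixed threshold. Neither the groups nor the required accuracy depend on $\Ne$ or $\SdS$. In 2D the coefficient $c/3$ is optimal, and this determines how long a Page-like curve can coexist with semiclassical physics.

The closest earlier result is that of Chen, Gorbenko and Maldacena~\cite{CGM}. They showed that a different time-like island violates strong subadditivity (SSA), using a probe CFT, and noted the analogy with Mathur's theorem on small corrections~\cite{Mathur}. The island of~\cite{Teresi} was argued to pass their test. Space-like islands were constrained in~\cite{HJS,Seo} and found in the presence of collapsing patches in~\cite{CGM,HJS,multiverse,Piao}. Ref.~\cite{Piao} also speculated that the primordial spectrum changes beyond the Page transition. These works examine particular classes of saddles, whereas~\eqref{eq:main} constrains the state itself. Our method combines Mathur's idea with the tiling by entangled pairs that Hollands and Sanders used to bound vacuum entanglement from below~\cite{HS}. What we add is a bound for arbitrary states with the sharp coefficient, its versions for the energy density and for the inflaton, and the resulting entropy bound.

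Sec.~\ref{sec:setup} defines the setup and gives the basic inequality. Sec.~\ref{sec:entropy} derives the bounds and shows that they are sharp in 2D, and Sec.~\ref{sec:discussion} discusses their meaning. Two appendices treat the island of~\cite{Teresi} and the modes needed in $D\geq3$.

\section{de Sitter entropy bound and the state after inflation}\label{sec:setup}

\subsection{The entropy bound}

We keep the setup of~\cite{Teresi}. A dS phase with Hubble rate $H$ ends on a slice of constant planar time. It is followed by flat space, in which gravity is neglected. On this slice the observer considers an interval, or a ball, $\cR$ of proper diameter $l$. Its size corresponds to
\beq
\Ne\equiv\log(Hl/2)
\eeq
$e$-folds. Semiclassically the fields are in the Bunch-Davies state, which for a CFT is the flat-space vacuum on this slice. In 2D, with a cutoff $1/H$, this gives $S_{\rm semi}\simeq\frac c3\Ne$.

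The exact state, with all gravitational corrections included, is some other state $\rho$ of the same flat-space theory. It may be pure or mixed. The proposal that the entropy bound is absent amounts to two statements holding together for arbitrarily large $\Ne$: the entropy of $\cR$ in $\rho$ stays below $\SdS$, and simple observables keep their semiclassical values.

\subsection{The entropy of the observed region}

Our bounds do not depend on how the cutoff is implemented. We let $S(\cR)$ be the von Neumann entropy of \textit{any} tensor factor that contains the observables lying more than $1/H$ inside $\cR$, and commutes with those lying more than $1/H$ outside. One may also discard further modes, provided that the systems $A_j$ introduced below are retained.

\subsection{Modelling semiclassical validity}

We test the state on \textit{cells}. A cell is a pair $(A_j,B_j)$ of finite-dimensional systems, extracted by local quantum channels from a bounded region inside $\cR$ and one outside. Different cells use disjoint regions or independent modes. All of them lie within a distance $l$ of the centre of $\cR$, so the observer eventually sees both members of each pair. The error of the semiclassical prediction on a cell is the trace distance
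\beq
\delta_j=\tfrac12\big\|\rho_{A_jB_j}-\rho^{\rm BD}_{A_jB_j}\big\|_1\,.
\eeq
Nothing is assumed about correlations between different cells.

Define the coherent information $J(A,B)=S(B)-S(AB)=I(A{:}B)-S(A)$, where $I$ is the mutual information. For every state,
\beq
S(\cR)\;\geq\;\sum_j J(A_j,B_j)\,. \label{eq:basic}
\eeq
This follows from a chain of inequalities familiar from squashed entanglement~\cite{CW}. Let $A$ and $B$ denote the collections of all $A_j$ and all $B_j$. Then
\beq
2S(\cR)\geq I(\cR{:}B)\geq I(A{:}B)\geq2\,[S(B)-S(AB)]\,,
\eeq
where the first and last steps are the Araki-Lieb inequality and the middle one is data processing. The chain rule and SSA give
\beq
S(AB)-S(B)=\sum_jS(A_j|A_1\dots A_{j-1}B)\leq\sum_jS(A_j|B_j)\,,
\eeq
which proves~\eqref{eq:basic}. The same inequalities hold for fermionic modes in states that commute with fermion parity~\cite{AM}. We are free to keep any subset of the cells.

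Each term of~\eqref{eq:basic} is stable under small errors. The Alicki-Fannes-Winter inequality~\cite{Winter} states that
\beq
\big|J(A_j,B_j)-J^{\rm BD}(A_j,B_j)\big|\leq2\delta_j\log\dim A_j+(1+\delta_j)\,h\Big(\frac{\delta_j}{1+\delta_j}\Big)\,, \label{eq:AFW}
\eeq
where $h(p)=-p\log p-(1-p)\log(1-p)$. The last term is at most $2\log2$. It remains to find enough cells with large $J^{\rm BD}$.

\section{The entropy of a long inflationary stage}\label{sec:entropy}

\subsection{An arbitrary CFT in 2D}\label{sec:cft}

We use one standard property of the vacuum~\cite{CC}. Cutting the line at finitely many points, each with its own cutoff, gives a tensor factorization that is local up to those cutoffs. In it, an interval of length $\ell$ with cutoffs $\epsilon_{1},\epsilon_2$ has R\'enyi entropies
\beq
S_n=\frac c{12}\Big(1+\frac1n\Big)\log\frac{\ell^2}{\epsilon_1\epsilon_2}+O(1)\,. \label{eq:CC}
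\eeq
We need this only for $n=1$ and for $n$ slightly below 1. No multi-interval formula is required.

Let $z$ be the proper distance from an endpoint of $\cR$, positive inside. Fix a large number $\Lambda$ and set $z_j=e^{j\Lambda}/H$ for $j\geq0$. The $j$-th cell occupies $z_j<|z|<z_{j+1}$, so it spans $\Lambda$ $e$-folds. Each endpoint has $\lfloor\Ne/\Lambda\rfloor$ cells with $z_{j+1}\leq l/2$. All the cells are disjoint, and they are related by symmetries of the vacuum.

Cut the line at $\pm p$ and $\pm q$, where $p=2z_j$ and $q=z_{j+1}/2$, with cutoffs $p/4$ and $q/4$. Take $A=(p,q)$ and $B=(-q,-p)$. Below, $O(1)$ means bounded as $\Lambda\to\infty$. By~\eqref{eq:CC},
\beq
S_n(A)=S_n(B)=\frac c{12}\Big(1+\frac1n\Big)\Lambda+O(1)\,,
\eeq
while the intervals $(-p,p)$ and $(-q,q)$ have entropy $O(1)$. The Araki-Lieb inequality bounds $S(AB)$ by the sum of these last two entropies. Hence
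\beq
I(A{:}B)=\frac c3\Lambda+O(1)\,,\qquad J^{\rm BD}(A,B)=\frac c6\Lambda+O(1)\,. \label{eq:Jvac}
\eeq

Next we compress $A$ and $B$ to finite dimension. Fix $\gamma>0$, choose $n<1$ with $\frac12(1+1/n)<1+\gamma$, and set $\log d=(1+\gamma)\frac c6\Lambda$. At most $d$ eigenvalues $\lambda$ of $\rho^{\rm BD}_A$ are larger than $1/d$. Let $P$ project on their eigenvectors. The quantity
\beq
u\equiv d^{\,n-1}\,{\rm tr}\,(\rho^{\rm BD}_A)^n=e^{-(1-n)(\log d-S_n)}
\eeq
is exponentially small in $\Lambda$. For large $d$, both $\lambda^{1-n}$ and $-\lambda^{1-n}\log\lambda$ increase on $(0,1/d)$. The remaining eigenvalues therefore obey
\beq
\sum_{\lambda\leq1/d}\lambda\leq u\,,\qquad-\sum_{\lambda\leq1/d}\lambda\log\lambda\leq u\log d\,.
\eeq
Our channel measures $P$ and, if the outcome is $0$, replaces the system by one extra flag state. This does not increase $S(A)$. The measurement leaves both marginals unchanged and raises $S(AB)$ by at most $h(u)$. The replacement loses only the mutual information of the discarded branch, weighted by its probability, which is at most $2u\log d$. After the same compression on $B$, the estimates~\eqref{eq:Jvac} thus still hold, now with $\dim A\leq d+1$.

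Inserting this in~\eqref{eq:AFW}, we find in the exact state
\beq
J(A_j,B_j)\geq\frac c6\Lambda\,\big[1-2\delta_j(1+\gamma)\big]-O(1)\,.
\eeq
We now sum over cells using~\eqref{eq:basic}. \textit{For every $\alpha>0$ there is a $\Lambda$, depending only on $\alpha$ and on the CFT, such that for every state and every $\Lambda<\mathcal N\leq\Ne$}
\beq
S(\cR)\;\geq\;(1-2\delta-\alpha)\,\frac c3\,(\mathcal N-\Lambda)\,, \label{eq:2D}
\eeq
\textit{where $\delta$ is the mean of $\delta_j$ over the innermost $\lfloor\mathcal N/\Lambda\rfloor$ cells of both endpoints.} These cells contain the modes produced during the last $\mathcal N$ $e$-folds. The choice $\mathcal N=\Ne$ gives the first bound in~\eqref{eq:main}.

If $S(\cR)\leq\SdS$ and $2\delta+\alpha<1$, we obtain the entropy bound
\beq
\mathcal N\;\leq\;\frac{3\SdS}{c\,(1-2\delta-\alpha)}+\Lambda\,. \label{eq:bound}
\eeq
Corrections suppressed by $e^{-\SdS}$, or by any other small parameter, cannot evade it. An entropy much smaller than $S_{\rm semi}$ requires a mean error of about $1/2$ or more.

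\subsection{Free fermions}\label{sec:fermions}

For $c$ Dirac fermions, the theory used in~\cite{Teresi}, we can do without~\eqref{eq:CC} and test only the two-point function. The state $\rho$ need not be Gaussian.

There are $2c$ chiral fields, with $\langle\psi^\dagger(z)\psi(z')\rangle_{\rm BD}=[2\pi i(z-z'-i0)]^{-1}$ or its mirror image. In Hubble units, define $\psi_\pm(y)=e^{y/2}\psi(\pm e^y)$. The correlators of these fields depend only on $y-y'$, and their Fourier transform is
\beq
P(\omega)=\begin{pmatrix}n_\omega&-i\sqrt{n_\omega(1-n_\omega)}\\ i\sqrt{n_\omega(1-n_\omega)}&1-n_\omega\end{pmatrix},\qquad n_\omega=\frac1{1+e^{2\pi\omega}}\,.
\eeq
This is a rank-one projector. As cells we take the pairs of modes
\beq
(a_k,b_k)=\frac1{\sqrt{\mathcal N}}\int_0^{\mathcal N}\!dy\;e^{i\omega_ky}\,\big(\psi_+(y),\psi_-(y)\big)\,,\qquad\omega_k=\frac{2\pi k}{\mathcal N}\,,
\eeq
with $k\in\mathbb Z$ and $\mathcal N\leq\Ne$. Their $2\times2$ vacuum correlation matrix is $P$ convolved with a Fej\'er kernel of width $1/\mathcal N$. Since $P$ is bounded and uniformly continuous, this matrix differs from $P(\omega_k)$ in operator norm by at most some $e_{\mathcal N}$, independent of $k$, with $e_{\mathcal N}\to0$.

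Suppose that in $\rho$ the matrix differs from its vacuum value by at most $\delta$ in operator norm. Set $\delta'=\delta+e_{\mathcal N}$ and $\bar h(x)=h(\min\{x,\frac12\})$. The two eigenmodes of $P(\omega_k)$ have occupations within $\delta'$ of $1$ and $0$, so subadditivity gives $S(a_kb_k)\leq2\bar h(\delta')$. The occupation of $b_k$ is within $\delta'$ of $1-n_{\omega_k}$, so $S(b_k)\geq h(n_{\omega_k})-\bar h(\delta')$. Hence
\beq
J(a_k,b_k)\geq h(n_{\omega_k})-3\bar h(\delta')\,.
\eeq
Since $\bar h$ is concave, it is enough that $\delta$ bounds the error averaged over the $2c$ fields. We keep the values of $k$ for which the right-hand side is positive, and sum over fields and endpoints. For $0<\delta<1/2$ and $\mathcal N\to\infty$, the sum becomes an integral and~\eqref{eq:basic} gives
\beq
S(\cR)\geq\big[r(\delta)-o(1)\big]\frac c3\,\mathcal N\,,\qquad r(\delta)=\frac6\pi\int d\omega\,\big[h(n_\omega)-3h(\delta)\big]_+\,, \label{eq:fermion}
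\eeq
where $[x]_+=\max\{x,0\}$ and the $o(1)$ term does not depend on $c$.

Because $\int d\omega\,h(n_\omega)=\pi/6$, we have $r(\delta)=1-O(\delta\log^2\delta)$. Moreover $r(\delta)>0$ whenever $3h(\delta)<\log2$, which includes $\delta=0.06$. Two-point functions accurate to $0.06$ thus already force linear growth. Conversely, subadditivity bounds the entropy of the retained modes $a_k$ by the sum of $h(n_{\omega_k})+\bar h(\delta')$. Their fine-grained entropy therefore \textit{equals} $\frac c3\mathcal N$, up to a relative error $O(\delta\log^2\delta)+o(1)$.

For a homogeneous state, even the two-point function can be traded for one number, the energy density $\varrho$ above the vacuum. Let $\nu_i(k)\in[0,1]$ be the density of particles or holes of the $i$-th chiral field at momentum $k$, and set
\beq
m_i=\int\frac{dk}{2\pi}\,\nu_i\,,\qquad\varrho_i=\int\frac{dk}{2\pi}\,|k|\,\nu_i\geq\frac\pi2m_i^2\,.
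\eeq
The inequality is saturated by filling the lowest momenta. A normalized mode function $f$ supported in $|z|\leq\xi$ has $|\hat f|^2\leq2\xi$, so its occupation differs from the vacuum value by at most $2\xi m_i$. Averaging over the fields, with $\varrho=\sum_i\varrho_i$, we find that all the cells with $\mathcal N=\log H\xi$ have
\beq
\delta\leq2\xi\sqrt{\frac{\varrho}{\pi c}}\,. \label{eq:deltaE}
\eeq
Now assume that $S(\cR)\leq\SdS$ for all intervals. Fix a small $\delta$ and choose $\xi=\frac\delta2\sqrt{\pi c/\varrho}$. Then~\eqref{eq:fermion} gives $\log H\xi\leq3\SdS/[c\,(r(\delta)-o(1))]$. Taking $\SdS/c\to\infty$ and then $\delta\to0$, we obtain
\beq
\varrho\;\geq\;c\,H^2\exp\Big[-\big(6+o(1)\big)\frac{\SdS}c\Big]\,. \label{eq:energy}
\eeq
This exponent is the one expected from the scaling arguments of~\cite{Pollmann,Beny}. Here it is a bound on every homogeneous state.

\subsection{The optimal Page-like curve}\label{sec:optimal}

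Both~\eqref{eq:bound} and~\eqref{eq:energy} are attained by a known state, $e^{-\pi L\hat H/4}|\mathcal B\rangle$, where $|\mathcal B\rangle$ is a conformal boundary state and $\hat H$ the flat-space Hamiltonian~\cite{CCquench}. It is prepared by a Euclidean strip of width $\pi L/2$. For free fermions, mapping the strip to a half-plane and using images gives
\beq
S(\cR)=\frac c3\log\Big(HL\tanh\frac lL\Big)\,,\qquad\varrho=\frac c{6\pi L^2}\,, \label{eq:page}
\eeq
up to the usual $O(c)$ cutoff constant in $S$.

Choose $HL=e^{3\SdS/c}$. The entropy then rises as $\frac c3\Ne$ and saturates at $\SdS$, and $\varrho$ saturates the exponent in~\eqref{eq:energy}. By~\eqref{eq:deltaE}, the modes within a distance $\xi$ of an endpoint have $\delta<\xi/L$. The semiclassical predictions therefore hold with accuracy $\delta$ for $3\SdS/c-\log(1/\delta)$ $e$-folds. The same construction works for any CFT with a boundary state: correlators approach their vacuum values at distances much smaller than $L$, and the entropy approaches $\frac c3\log HL+O(1)$ for $l\gg L$~\cite{CCquench}.

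Thus $3\SdS/c$ is, at leading order, exactly the largest number of semiclassical $e$-folds compatible with $S\leq\SdS$. In any state that reaches this number, the upper bound $\SdS$ and the lower bound~\eqref{eq:2D} meet for larger regions. The curve is then flat, with no descending branch.

\subsection{Four and more dimensions}\label{sec:4D}

In $D\geq3$ the entropy of $\cR$ is hard to calculate, but~\eqref{eq:basic} needs only one entangled cell. In Appendix~\ref{app:cell} we construct one for any CFT in $D\geq3$, and one for a massless minimally coupled scalar in dS$_4$. The latter describes the inflaton fluctuations at leading order in slow roll, and its cell consists of two super-horizon wave packets.

In both cases $A$ and $B$ lie on opposite sides of a plane, at a distance of at least $2/H$ from it. They fit in a ball of radius $b/H$ centred on the plane, and they have $J^{\rm BD}=J_0>0$. The numbers $b$, $J_0$ and $\dim A$ are fixed once and for all. By~\eqref{eq:AFW}, there is a fixed $\delta_0>0$ such that $\delta_j\leq\delta_0$ implies $J\geq J_0/2$.

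The Bunch-Davies state is homogeneous and isotropic, so we can place a copy of this cell tangent to $\partial\cR$ at any point. For $Hl\gg b^2$, the sphere departs from its tangent plane by less than $1/H$ across the cell, and $A$ and $B$ stay on the correct sides of the cutoff. A maximal set of centres at mutual distance larger than $2b/H$ gives at least $C(Hl/b)^{D-2}$ disjoint cells, where $C$ depends only on $D$. \textit{If a fraction $f$ of them has $\delta_j\leq\delta_0$, then}
\beq
S(\cR)\;\geq\;f\,\kappa\,e^{(D-2)\Ne}\,,\qquad\kappa=\tfrac12\,C\,J_0\,(2/b)^{D-2}\,. \label{eq:area}
\eeq
For several decoupled species, the contributions add.

An area law is known for the Bunch-Davies state itself~\cite{MP}. Eq.~\eqref{eq:area} shows that it persists in every state that is roughly correct on the modes of the last few $e$-folds. The saturation at $\SdS$ conjectured in~\cite{Teresi} therefore cannot occur in such a state. In 4D the entropy exceeds $\SdS$ once
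\beq
\Ne>\frac12\log\frac{\SdS}{f\kappa}=\log\frac{M_{\rm Pl}}H+O(1)\,. \label{eq:4D}
\eeq
This is the scale of the trans-Planckian censorship conjecture~\cite{TCC}, which was related to momentum-space entanglement by a different argument in~\cite{Brahma}.

\section{Discussion and conclusions}\label{sec:discussion}

Our results rest on the following assumptions:
\begin{enumerate}
\item After inflation, the region of size $2l$ around the observer is described by a state of a non-gravitating quantum field theory, as in~\cite{CGM,Teresi}.
\item For a general CFT, the standard vacuum properties recalled in Sec.~\ref{sec:cft} and Appendix~\ref{app:cell} hold. The free-field results do not need them.
\end{enumerate}
It follows that a Page curve cannot remove the entropy bound. In 2D, either the entropy exceeds $\SdS$, or the semiclassical predictions for simple observables fail at order one after about $3\SdS/c$ $e$-folds. This holds whether the gravitational path integral is dominated by space-like islands, time-like islands, complex saddles or wormholes.

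The difference from the BH problem lies in the location of the partners $B_j$. For Hawking radiation they are behind the horizon, and the island formula says that they are not independent of the radiation. This is how Mathur's argument is evaded. After inflation the partners are in flat space, where they are independent of $\cR$ and can be measured. The islands of~\cite{HJS,multiverse,Piao} remove entanglement with a gravitating patch, which our cells do not count, so there is no conflict with them.

The curve of~\cite{Teresi} falls from $S_{\rm semi}$ to zero and below, on a background whose correlators are those of the Bunch-Davies state. By~\eqref{eq:fermion}, no state has both these entropies and these correlators. Appendix~\ref{app:SSA} shows that the inconsistency is visible in the island entropies alone.

Some questions remain open. We do not determine which of the two alternatives gravity chooses, and we do not derive the state of Sec.~\ref{sec:optimal} from gravity. The bra-ket wormholes of~\cite{CGM}, where saturation comes with a modified state, have the qualitative features that our bound requires. Our cells involve non-commuting observables, so a measurement of the frozen field amplitudes alone does not test the hypothesis. Finally, the constant $\kappa$ is not optimal. We read~\eqref{eq:4D} as evidence that $\SdS$ does not limit the entanglement entropy of a reheated region in 4D. The bound of~\cite{ADNTV} on the logarithm of the number of modes concerns a different quantity there, and is unaffected.

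\appendix

\section{A strong-subadditivity paradox for the time-like island}\label{app:SSA}

We apply the test of~\cite{CGM} to the two branches retained in~\cite{Teresi}. In global coordinates the dilaton is $\phi_0+\phi_r\tan\sigma$, with $4G=1$. The endpoints of $\cR$ are at $(\sigma_\cR,\pm\varphi_\cR)$ and those of the island at $(\sigma_\cI,\pm\varphi_\cI)$. Suppose that $\cR$ includes only a fraction $q$ of the fermions, while the island cuts all of them. The two-interval entropy used in~\cite{Teresi} gives, for the island entropy minus the no-island entropy,
\beq
\begin{split}
\Delta_q={}&2\phi_0+2\phi_r\tan\sigma_\cI+\frac c3\log\frac{2\sin\varphi_\cI}{H\epsilon_{\rm RG}\cos\sigma_\cI}\\
&-\frac{qc}3\log\frac{\cos(\sigma_\cR-\sigma_\cI)-\cos(\varphi_\cR-\varphi_\cI)}{\cos(\sigma_\cR-\sigma_\cI)-\cos(\varphi_\cR+\varphi_\cI)}\,,
\end{split}
\eeq
where $\epsilon_{\rm RG}$ is the renormalization scale. As in that work, take $\sigma_\cR\to\pi/2$ and $\theta\equiv\pi-\varphi_\cR\ll1$. Write $\sigma_\cI=-\pi/2+\theta-w$ and $\varphi_\cI=we^{-v}$. For $w\ll\theta$,
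\beq
\Delta_q=2\phi_0-2\phi_r\cot\theta-\frac{2\phi_rw}{\theta^2}+\frac c3\log\frac{2w}{H\epsilon_{\rm RG}\theta}-\frac c3\Big(v+q\log\coth\frac v2\Big)\,.
\eeq
The extremum is at $w=c\theta^2/6\phi_r$ and $\sinh v=q$. The transition occurs at $\theta\simeq\phi_r/\phi_0$, so the approximations hold for $\phi_r,c\ll\phi_0$. At the extremum,
\beq
\Delta_q=\Gamma(\theta)-\frac c3\,g(q)\,,\qquad g(q)={\rm arcsinh}\,q+q\,{\rm arcsinh}\frac1q\,,
\eeq
where $\Gamma=2\phi_0-2\phi_r\cot\theta+\frac c3\big[\log\frac{c\theta}{3\phi_rH\epsilon_{\rm RG}}-1\big]$ does not depend on $q$. For $q=1$ this is the island branch of~\cite{Teresi}. The only change is that a factor $1/6$ inside the logarithm, which came from a further expansion in $\varphi_\cI$, becomes $e^{-g(1)}=(\sqrt2-1)^2$.

Split the fermions into two equal groups, and choose $\theta$ so that $\Gamma=\frac c3g(\frac12)$. Then
\beq
S(\cR_1)=S(\cR_2)=\tfrac12S_{\rm semi}\,,\qquad S(\cR_1\cR_2)=S_{\rm semi}-\frac c3\big[g(1)-g(\tfrac12)\big]\,.
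\eeq
The second group on the whole slice carries no twist operators. Hence $S(\cR_2\overline\cR_2)=0$ and $S(\cR_1\cR_2\overline\cR_2)=S(\cR_1)$. The combination that SSA requires to be non-negative is
\beq
S(\cR_1\cR_2)+S(\cR_2\overline\cR_2)-S(\cR_1\cR_2\overline\cR_2)-S(\cR_2)=-\frac c3\big[g(1)-g(\tfrac12)\big]\simeq-0.19\,c\,.
\eeq
All cutoffs and non-universal constants cancel here, so the violation is physical and is large for $c\gg1$. If the second group is instead a probe with $c_p\ll c$, the same steps give $-\frac{c_p}3g'(1)=-\frac{c_p}3\log(1+\sqrt2)$. This is the accurate value of the residue $-\frac{c_p}3\log3$, which was found in~\cite{Teresi} and regarded there as compatible with zero.

\section{An entangled cell in $D\geq3$}\label{app:cell}

\textit{Any CFT.} Let $\mathcal M$ be the algebra of observables of the half-space $z>0$ in the vacuum sector. We use three standard properties~\cite{Haag}: $\mathcal M$ is a type III$_1$ factor, its commutant is the algebra of $z<0$, and each is generated by bounded regions at positive distance from the plane. The presence of almost perfect Bell pairs in this setting goes back to~\cite{SW}, and can be seen as follows.

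Any two normal states of a type III$_1$ factor can be brought arbitrarily close in norm by a unitary of the algebra~\cite{CS}. The vacuum is therefore arbitrarily close to a state in which some qubit subalgebra of $\mathcal M$ is maximally mixed and uncorrelated with the rest of $\mathcal M$. The canonical purification of this state is arbitrarily close to the vacuum vector. In it, the qubit and its modular reflection form an exact Bell pair.

To localize the qubit, write its matrix units as $e_{ij}=v_i^\dagger v_j$, with $v_i=e_{1i}$. By Kaplansky's density theorem, the $v_i$ are strong limits of operators $w_i$ that are supported in bounded regions away from the plane and obey $\sum_iw_i^\dagger w_i\leq1$. The map
\beq
|i\rangle\langle j|\;\mapsto\;w_i^\dagger w_j+\tfrac12\delta_{ij}\Big(1-\sum_kw_k^\dagger w_k\Big)
\eeq
is unital and completely positive, so it defines a local channel onto a qubit. Doing the same on the other side, we extract a two-qubit state arbitrarily close to a Bell pair, with $J^{\rm BD}$ arbitrarily close to $\log2$. A dilatation moves the cell to a distance of at least $2/H$ from the plane.

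\textit{The inflaton in 4D.} At conformal time $\eta$, consider a massless scalar $\chi$ with momentum $\pi_\chi=\chi'/H^2\eta^2$. The local combination $\Pi=\pi_\chi+\nabla^2\chi/H^2\eta$ is also canonically conjugate to $\chi$. The Bunch-Davies mode functions are
\beq
\chi_k=\frac{H(1+ik\eta)}{\sqrt{2k^3}}\,e^{-ik\eta}\,,\qquad\Pi_k=-\frac iH\sqrt{\frac{k^3}2}\;e^{-ik\eta}\,.
\eeq
Take real, smooth, compactly supported functions $E(z)$ and $U(x_\perp)$ of the comoving coordinates, with $\int U^2=1$. Set $F=E'$ and define
\beq
Q(F)=\frac1{\sqrt2}\int d^3x\;U(x_\perp)\Big[E'''(z)\,\frac\chi H+H\,E(z)\,\Pi\Big]\,.
\eeq
Then $[Q(F_1),Q(F_2)]=i\int F_1F_2'\,dz$ exactly, and
\beq
\langle Q(F)^2\rangle=\frac14\int\frac{d^3k}{(2\pi)^3}\,|\hat U|^2|\hat E|^2\Big[\frac{k_z^6(1+k^2\eta^2)}{k^3}+k^3\Big]\;\longrightarrow\;\frac12\int\frac{dk}{2\pi}\,|k|\,|\hat F|^2\,.
\eeq
The limit is that of a wide profile $U$ and $\eta\to0$, and it follows by dominated convergence.

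These are the commutator and the vacuum variance of a 2D chiral current. Its Rindler modes of frequency $\omega$ on the two half-lines form a pure two-mode squeezed state with occupation $1/(e^{2\pi\omega}-1)$~\cite{Unruh}. Long, smooth wave packets in $\log|z|$ approximate this state arbitrarily well. The condition $\int F\,dz=0$, needed for $E$ to have compact support, costs nothing. It can be met by subtracting a distant bump of width $W$ and height $O(1/W)$ on the same half-line, whose variance is $O(W^{-2})$.

Gaussian entropies are continuous in the covariance matrix. For a fixed, sufficiently wide $U$ and a fixed, sufficiently small $|\eta|$, we thus have two localized oscillators with $J^{\rm BD}>0$. Small $|\eta|$ means that the packets, and their distance from the plane, are a fixed large number of Hubble lengths. Finally, we truncate each oscillator to its $d$ most probable states and a flag, as in Sec.~\ref{sec:cft}. This does not increase $S(A)$, and the mutual information is lower semicontinuous as $d\to\infty$. Hence $J^{\rm BD}=I(A{:}B)-S(A)$ remains positive for some finite $d$.

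\end{document}
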